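\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\Ff}{F_{\!f}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\dd}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ddd}{{\rm d}}
\newcommand{\df}{{\rm d}f}
\newcommand{\ee}{{\bf e}}
\newcommand{\ix}{\iota_{\xi}}
\newcommand{\mmu}{\boldsymbol{\mu}}
\newcommand{\lct}{{\rm lct}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\q}{\quad}
\newcommand{\sk}{\par\smallskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\msn}{\par\medskip\noindent}
\newcommand{\heading}[1]{\par\bigskip\bigskip\centerline{\bf #1}\par\nobreak\bigskip\noindent}
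\begin{document}
\title[Saito's degeneration criterion]{A direct proof of Saito's degeneration criterion for pole order spectral sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
M.~Saito showed that a partial degeneration of the pole order spectral sequence of a homogeneous polynomial can be read off from finitely many terms of one page, when general hyperplane sections have only weighted homogeneous isolated singularities. We prove this by a $\db$-argument on projective space and a local change of coordinates, without Hodge modules, Brieskorn lattices, or the self-duality of Koszul cohomology. An independent short argument gives his $E_3$-degeneration theorem for strongly free, locally positively weighted homogeneous divisors, in every dimension.
\end{abstract}
\maketitle

\heading{Introduction}
Let $Z\subset\PP^{n-1}$ be the hypersurface defined by a homogeneous polynomial $f$ of degree $d$, not necessarily reduced, where $n,d\ges3$. Put $U:=\PP^{n-1}\setminus Z$ and $\Ff:=\{f=1\}\subset\C^n$. Write $\R_f$ for the set of roots of $b_f(-s)$, where $b_f$ is the Bernstein-Sato polynomial, and $-\al_Z$ for the largest root of the local Bernstein-Sato polynomials of $Z$. All we need about $\al_Z$ is that it equals the log canonical threshold $\lct(\PP^{n-1},Z)$, see \cite[Theorem 10.6]{Ko}. In particular $\al_Z\les1$.
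\sk
Grade the polynomial forms $\Om^{\bullet}$ on $\C^n$ by $\deg x_i=\deg\ddd x_i=1$. The two differentials $\df\wedge$ and $\ddd$ give rise to the {\it pole order spectral sequence}
$$E_1^{p,q}(f)_k=H^{p+q}(\Om^{\bullet},\df\wedge)_{qd+k}\Longrightarrow\widetilde H^{p+q-1}(\Ff,\C)_{\ee(-k/d)},
\leqno(1)$$
where $\ee(\al):=e^{2\pi i\al}$, and the last index denotes a monodromy eigenspace, see \cite[Chapter 6]{Di}, \cite{DiSa}. Our main concern is the case where $\dim{\rm Sing}\,Z\les1$ and
$$\begin{gathered}\hbox{each singular point of a general hyperplane section of $Z$}\\ \hbox{is isolated and weighted homogeneous.}\end{gathered}
\leqno{\rm(GH)}$$
The only $E_1$-terms are then
$$M_k:=H^n(\Om^{\bullet},\df\wedge)_k,\q N_k:=H^{n-1}(\Om^{\bullet},\df\wedge)_{k-d},\q Q_k:=H^{n-2}(\Om^{\bullet},\df\wedge)_{k-2d}.$$
Following \cite{Sa3}, we write $M^{(r)}_k,N^{(r)}_k,Q^{(r)}_k$ for the corresponding $E_r$-terms, and $\mu^{(r)}_k,\nu^{(r)}_k,\rho^{(r)}_k$ for their dimensions ($1\les r\les\infty$). The differentials of the $r$th page are
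$$Q^{(r)}_{k+rd}\longrightarrow N^{(r)}_k\longrightarrow M^{(r)}_{k-rd}.$$
The interest of the limit comes from the following consequence of \cite[Theorem 2]{Sa2}:
$$\mu^{(\infty)}_k\ne0\ \Longrightarrow\ k/d\in\R_f.
\leqno(2)$$
\sk
For integers $K_0,K_1,K_2$, and $\la$ in the group $\mmu_d$ of $d$th roots of unity, set
$$\chi^{(r)}_{\la}(K_0,K_1,K_2):=\sum_{k\les K_0}\mu^{(r)}_k-\sum_{k\les K_1}\nu^{(r)}_k+\sum_{k\les K_2}\rho^{(r)}_k+(-1)^{n-1}\delta_{\la,1},$$
each sum being restricted to the $k$ with $\ee(-k/d)=\la$. The purpose of this note is to give a simple proof of the main theorem of \cite{Sa3}, which reads as follows.
\msn
{\bf Theorem 1} (Saito \cite[Theorem 2]{Sa3}). {\it Let $r\ges2$, $\beta\in\frac1d\Z_{>0}$, and $K:=d(n-\beta)$. Suppose that {\rm(GH)} holds, and that
$$\beta-\tfrac1d<\min\bigl(\tfrac nd,\al_Z\bigr),
\leqno(3)$$
$$\chi^{(r)}_{\la}(K,K,K)\les(-1)^{n-1}\chi(U)\q(\la\in\mmu_d),
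\leqno(4)$$
$$\mu^{(r)}_{k-md}\,\nu^{(r)}_k=0\q(k\les K,\ m\ges r).
\leqno(5)$$
Then $(4)$ is an equality, and $\mu^{(r)}_k=\mu^{(\infty)}_k$ for $k\les K$. If in addition
$$\nu^{(r)}_{k-md}\,\rho^{(r)}_k=0\q(k\les K,\ m\ges r),
\leqno(6)$$
then also $\nu^{(r)}_k=\nu^{(\infty)}_k$ and $\rho^{(r)}_k=\rho^{(\infty)}_k$ for $k\les K$.}
\ms
Condition (3) is written $\beta\les\lceil\min(\frac nd,\al_Z)\rceil^{/d}$ in {\it loc.\,cit.} The same proof gives the variant for four variables.
\msn
{\bf Theorem 2} (Saito \cite[Theorem 3]{Sa3}). {\it Let $n=4$ and $r\ges2$. Suppose that {\rm(GH)} holds, that $\max\R_f\les2-\frac2d$, that $(5)$ holds with $K=3d-2$, and that
$$\chi^{(r)}_{\la}(2d-2,\,3d-2,\,4d-2)\les-\chi(U)\q(\la\in\mmu_d).
\leqno(7)$$
Then $(7)$ is an equality, $\mu^{(r)}_k=\mu^{(\infty)}_k$ for $k\les2d-2$, and $\nu^{(r)}_k=0$ for $3d-2<k\les4d-2$. The last assertion of Theorem $1$ holds with $K=4d-2$.}
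\ms
Both theorems follow by counting dimensions from two vanishing statements, which contain the whole difficulty.
\msn
{\bf Proposition 1.} {\it With no assumption on the singularities of $Z$, we have $\mu^{(\infty)}_k=0$ for $\frac kd>n-\min(\frac nd,1)$.}
\msn
{\bf Proposition 2.} {\it Under {\rm(GH)}, we have $\rho^{(2)}_k=0$ for $\frac kd>n-\al_Z$. If $n=4$, this holds also for $k>4d-2$.}
\ms
In \cite{Sa3} the vanishing of $\mu^{(\infty)}_k$ is deduced from (2), a formula for $\min\R_f$, and the bound for $\max\R_f$ in \cite{Sa1}, which rests on the theory of Hodge modules. For $k\ges nd$ it also follows from the comparison of the Hodge and pole order filtrations, see \cite{DeDi}, \cite[Section 2]{DiSt}. We apply instead the argument of Griffiths \cite{Gr}, based on Bott's vanishing, to forms with {\it compact support}. On this dual side the singularities of $Z$ cause no trouble.
\sk
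The vanishing of $\rho^{(2)}_k$ is obtained in \cite{Sa3} by restriction to a pencil of hyperplanes, and we keep this idea. There it requires a torsion-freeness property, derived from the self-duality theorem of \cite[Section 3]{Sa3}, and the description of the kernel of $\ddd_1$ in \cite[Theorem 5.3]{DiSa}. We get the first by looking at a single coefficient of a form, and reprove what is needed of the second by choosing coordinates in which $\ddd_1$ is differentiation in one variable. The final count is Saito's, arranged as one identity. Note that (2) is not used for Theorem 1, and serves only to translate the hypothesis on $\R_f$ in Theorem 2.
\sk
Recall that a reduced $Z$ is {\it strongly free} if its affine cone is a free divisor \cite{SaK}. A divisor is {\it locally positively weighted homogeneous} if at each of its points it is defined, in suitable analytic coordinates, by a weighted homogeneous polynomial with positive weights. For such divisors the $E_2$-terms can be treated directly.
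\msn
{\bf Theorem 3.} {\it Let $Z\subset\PP^{n-1}$ be strongly free and locally positively weighted homogeneous. Then the complex $\bigl(H^{\bullet}(\Om^{\bullet},\df\wedge)_k,\ddd\bigr)$ is acyclic for $k>2d-2$, and $(1)$ degenerates at $E_3$.}
\ms
For $n=4$ the first assertion means that $\mu^{(2)}_k=\nu^{(2)}_{k+d}=\rho^{(2)}_{k+2d}=0$ for $k>2d-2$, and we recover \cite[Theorem 4.10]{Sa3}. The proof there combines the tools mentioned above with the symmetry of $\R_f$ \cite{Na} and the logarithmic comparison theorem \cite{CNM}; it is carried over to arrangements in $\PP^3$ in \cite{Sa4}. We use neither of these two results, but we borrow the method of induction of \cite{CNM}. Closely related mapping cones of Lie derivatives appear in \cite[Proposition 1.4]{BaSa}.
\sk
Sections 1 and 2 contain the proofs of Propositions 1 and 2. In Section 3 we deduce Theorems 1 and 2. Section 4, which is independent of the others, is devoted to Theorem 3.

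\heading{1. Highest Milnor cohomology}
In this section we describe $M^{(\infty)}$ by forms on the Milnor fiber, and prove Proposition 1.
\msn
{\bf 1.1. The abutment.} Put $\xi:=\frac1d\sum_ix_i\dd_{x_i}$, so that $\xi f=f$ and the Lie derivative $L_{\xi}$ is $\frac kd$ on $\Om^{\bullet}_k$. The group $\mmu_d$ acts freely on $\Ff$ with quotient $U$. For $\la=\ee(-k/d)$, the space $H^j(\Ff,\C)_{\la}$ is the part on which $\zeta\in\mmu_d$ acts by $\zeta^k$. It is the cohomology of a local system of rank one on $U$, whence
$$\textstyle\sum_j(-1)^j\dim\widetilde H^j(\Ff,\C)_{\la}=\chi(U)-\delta_{\la,1}.
\leqno(1.1.1)$$
In the abutment of (1), the class of $\om\in\Om^n_k$ is that of $\ix\om|_{\Ff}$, up to a nonzero constant depending only on $k$, see \cite[Chapter 6]{Di}. So, if $V_k\subset H^{n-1}(\Ff,\C)_{\la}$ is the span of these classes for $\om$ of degrees $k,k-d,k-2d,\dots$, then
$$M^{(\infty)}_k=V_k/V_{k-d}.
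\leqno(1.1.2)$$
\msn
{\bf 1.2. Proof of Proposition 1.} Put $\ell:=k-d$. The hypothesis says that
$$\ell>(n-2)d\q\hbox{and}\q\ell>(n-1)d-n.
\leqno(1.2.1)$$
By (1.1.2) it suffices to show that $V_{\ell}=H^{n-1}(\Ff,\C)_{\la}$. Let $\varphi$ be a closed $C^{\infty}$ form of degree $n-1$ on $\Ff$ with compact support, such that $\zeta^*\varphi=\zeta^{-\ell}\varphi$ for $\zeta\in\mmu_d$, and
$$\int_{\Ff}\varphi\wedge\ix\om=0\q(\om\in\Om^n_{\ell}).
\leqno(1.2.2)$$
By Poincar\'e duality, we have to prove that $[\varphi]=0$ in $H^{n-1}_c(\Ff,\C)$.
\sk
Let $X:=\{f=x_0^d\}\subset\PP^n$, and let $\pi:X\to\PP^{n-1}$ be the projection forgetting $x_0$. Then $x_0$ is a section of $\pi^*\OO(1)$, and $\Ff=X\setminus\{x_0=0\}$. Let $B^{p,q}$ be the space of forms on $\Ff$ which can be written as
$$x_0^{\ell-pd}\,\pi^*u,\q\hbox{$u$ a $C^{\infty}$ form of type $(p,q)$ on $\PP^{n-1}$ with values in $\OO(pd-\ell)$.}$$
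The $B^{p,q}$ form a double complex under $\dd,\db$, since $\ddd(x_0^j)=\frac jd\,x_0^{j-d}\,\df$ in a local trivialization of $\OO(1)$. It contains each component $\varphi^{p,q}$ of $\varphi$, because $x_0^{pd-\ell}\varphi^{p,q}$ descends to $U$ and extends by zero. By Dolbeault's theorem,
$$H^q(B^{p,\bullet},\db)=H^q\bigl(\PP^{n-1},\Om^p_{\PP^{n-1}}(pd-\ell)\bigr).$$
\sk
Take $q=n-1-p$. For $p=0$ this group is Serre dual to $H^0(\Om^{n-1}_{\PP^{n-1}}(\ell))=\ix\Om^n_{\ell}$, so (1.2.2) means that the class of $\varphi^{0,n-1}$ is zero. For $p>0$ the group itself is zero by (1.2.1). Indeed, for $p=n-1$ it is $H^0(\OO((n-1)d-n-\ell))$, and for the other $p$ we apply Bott's theorem \cite{Bo} that $H^q(\Om^p_{\PP^{n-1}}(j))=0$ if $0<q<n-1$ and $j\ne0$. Now the component of a closed form with the least $p$ is $\db$-closed. We can therefore remove the components of $\varphi$ for $p=0,1,\dots$ in turn by subtracting exact forms, and we obtain
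$$\varphi=\ddd\psi\q\hbox{with}\q\psi\in\textstyle\bigoplus_{p=0}^{n-2}B^{p,n-2-p}.
\leqno(1.2.3)$$
\sk
Choose a resolution $Y\to X$ which is an isomorphism over $\Ff$, and such that $E:=Y\setminus\Ff$ is a simple normal crossing divisor. The $C^{\infty}$ forms on $Y$ whose pull-back to every component of $E$ is zero compute $H^{\bullet}_c(\Ff,\C)$. (They form a fine resolution of the extension by zero of $\C_{\Ff}$, since the radial homotopy of the Poincar\'e lemma preserves coordinate hyperplanes.) In (1.2.3) all the exponents $\ell-pd$ of $x_0$ are {\it positive}, by (1.2.1). Hence $\psi$ extends to a $C^{\infty}$ form on $Y$ vanishing along $E$, and $[\varphi]=0$. Proposition 1 is proved.

\heading{2. Lowest Koszul cohomology}
In this section we prove Proposition 2 by restricting a class of $Q$ to a hyperplane and computing its weight at a singular point.
\msn
{\bf 2.1. Restriction to a hyperplane.} Put $s:=n-2$. Let $W$ be a nonempty Zariski open set of hyperplanes $H\subset\C^n$ through $0$ such that $Z_H:=Z\cap\PP(H)$ is as in (GH), and
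$$\al_Z\les\lct(\PP(H),Z_H).
\leqno(2.1.1)$$
The inequality holds for general $H$, since a log resolution of $(\PP^{n-1},Z)$ restricts to one of $(\PP(H),Z_H)$ by Bertini's theorem.
\msn
{\bf 2.2. Lemma.} {\it Let $\om\in\Om^s$ represent a nonzero class in $H^s(\Om^{\bullet},\df\wedge)$. Then there are $H\in W$ and $p\in H\setminus\{0\}$ such that the analytic germ of $\om|_H$ at $p$ is not in $\ddd g\wedge\Om^{s-1}_{H,p}$, where $g:=f|_H$.}
\msn
{\it Proof.} Take general linear coordinates, and put $f_i:=\dd f/\dd x_i$. Then $\{x_2=cx_1\}\in W$ for all but finitely many $c\in\C$. Since $\dim{\rm Sing}\,Z\les1$, the polynomial $f(0,0,x_3,\dots,x_n)$ has an isolated critical point by Bertini's theorem. So $x_1,x_2,f_3,\dots,f_n$ is a homogeneous regular sequence, and
$$S:=\C[x_1,\dots,x_n]/(f_3,\dots,f_n)$$
is a finite free $\C[x_1,x_2]$-module. Moreover $(\Om^{\bullet},\df\wedge)$ is quasi-isomorphic to the Koszul complex of $f_1,f_2$ on $S$, placed in degrees $s,s+1,s+2$. Thus $H^s(\Om^{\bullet},\df\wedge)$ injects into $S$, by taking the coefficient $\kappa(\om)$ of $\ddd x_3\wedge\cdots\wedge\ddd x_n$.
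\sk
By freeness, $\kappa(\om)$ remains nonzero in $S':=S/(x_2-cx_1)S$ for all but finitely many $c$. Fix such a $c$ with $H:=\{x_2=cx_1\}\in W$. In the coordinates $x_1,x_3,\dots,x_n$ of $H$ we have $S'=\C[H]/(g_3,\dots,g_n)$ and $\kappa(\om)|_H=\kappa(\om|_H)$. As $S'$ is free over $\C[x_1]$, this element is nonzero in $S'[x_1^{-1}]$. Hence $\kappa(\om|_H)\notin(g_3,\dots,g_n)\OO_{H,p}$ for some $p$ with $x_1(p)\ne0$. Since $\kappa$ maps $\ddd g\wedge\Om^{s-1}_{H,p}$ into this ideal, the lemma follows.
\msn
{\bf 2.3. Proof of Proposition 2.} Let $\om\in\Om^s_{k-2d}$ represent a nonzero element of $Q^{(2)}_k\subset Q_k$, and take $H,g,p$ as in Lemma 2.2. The class $\sigma$ of $\om|_H$ in $H^s(\Om^{\bullet}_{H,p},\ddd g\wedge)$ satisfies
$$\sigma\ne0,\q\ddd\sigma=0,\q L_{\xi}\sigma=\bigl(\tfrac kd-2\bigr)\sigma.
\leqno(2.3.1)$$
In particular $\ddd g$ vanishes at $p$, so the image of $p$ in $\PP(H)$ is a singular point of $Z_H$. Choose local coordinates $y_1,\dots,y_s$ of $\PP(H)$ there, in which $Z_H$ is defined by a weighted homogeneous polynomial $h$ of degree $1$ with weights $w_i>0$. Put $|w|:=\sum_iw_i$.
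\sk
Near $p$ we have $g=e^th(y)$ for a holomorphic function $t$. Rescaling $h$, we may assume $t(p)=0$. From $\xi g=g$ and $\xi y_i=0$ we get $\xi t=1$. So $t$ and the $z_i:=e^{w_it}y_i$ are local coordinates of $(H,p)$, and
$$g=h(z),\qquad\xi=\dd_t+\textstyle\sum_iw_iz_i\dd_{z_i}.
\leqno(2.3.2)$$
Let $\Om_h:=(\C[z]/(\dd h))\,\ddd z_1\wedge\cdots\wedge\ddd z_s$, where $(\dd h)$ is the Jacobian ideal. The partial derivatives of $h$ form a regular sequence. Hence the cohomology of $(\Om^{\bullet}_{H,p},\ddd g\wedge)$, with the differential induced by $\ddd$, is the complex
$$\ddd t\wedge\dd_t:\ \C\{t\}\otimes\Om_h\longrightarrow\ddd t\wedge(\C\{t\}\otimes\Om_h)$$
in degrees $s,s+1$. By (2.3.1), $\sigma$ is independent of $t$, and is a nonzero element of $\Om_h$ of weight $\frac kd-2$. The Poincar\'e series of $\Om_h$ is
$$\textstyle\prod_{i=1}^s\,(v^{w_i}-v)/(1-v^{w_i}),
\leqno(2.3.3)$$
and its highest exponent is $s-|w|$. We conclude that
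$$\tfrac kd\les n-|w|.
\leqno(2.3.4)$$
\sk
The measure $|h|^{-2|w|}\,\ddd{\rm vol}$ is invariant under the dilations $y_i\mapsto\varepsilon^{w_i}y_i$, so it is not finite near $0$. Thus $\al_Z\les|w|$ by (2.1.1), and (2.3.4) gives the first assertion.
\sk
For $n=4$ it remains to see that $|w|\ges\frac2d$. We may assume $|w|<1$. B\'ezout's theorem for the plane curve $Z_H$ and (2.3.3) then give
$$(d-1)^2\ges\dim\Om_h=1+\frac{1-|w|}{w_1w_2}\ges1+\frac{4(1-|w|)}{|w|^2}=\Bigl(\frac2{|w|}-1\Bigr)^2.$$
Proposition 2 is proved.

\heading{3. Proofs of Theorems 1 and 2}
In this section we compare the truncated Euler characteristics of successive pages.
\msn
{\bf 3.1. Lemma.} {\it Let $r\ges2$, $K_1\les K_0+2d$, and $K_2\les K_1+2d$. Suppose that
$$\mu^{(\infty)}_k=0\ \ (k>K_0),\qquad\rho^{(2)}_k=0\ \ (k>K_2),
\leqno(3.1.1)$$
and that $\chi^{(r)}_{\la}(K_0,K_1,K_2)\les(-1)^{n-1}\chi(U)$ for all $\la$. Then these inequalities are equalities, $\nu^{(\infty)}_k=0$ for $k>K_1$, and the following differentials vanish for $m\ges r$}\,:
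$$N^{(m)}_k\to M^{(m)}_{k-md}\qquad(K_1<k\les K_0+md).
\leqno(3.1.2)$$
\msn
{\it Proof.} Fix $\la$, and consider only the $k$ with $\ee(-k/d)=\la$. Call a term {\it counted} if it occurs in $\chi^{(m)}_{\la}:=\chi^{(m)}_{\la}(K_0,K_1,K_2)$. A differential contributes to $\chi^{(m)}_{\la}-\chi^{(m+1)}_{\la}$ only if exactly one of its two ends is counted. For $m\ges2$ a counted source has a counted target, and the uncounted $Q^{(m)}_k$ are zero. So $\chi^{(m)}_{\la}-\chi^{(m+1)}_{\la}$ is the sum $c_m$ of the ranks of the maps (3.1.2). Evaluating $\chi^{(\infty)}_{\la}$ by (1.1.1) and (3.1.1), we get
$$\chi^{(r)}_{\la}-(-1)^{n-1}\chi(U)=\sum_{m\ges r}c_m+\sum_{k>K_1}\nu^{(\infty)}_k.$$
The left-hand side is at most $0$, so every term on the right vanishes. This proves the lemma.
\msn
{\bf 3.2. Proof of Theorem 1.} If $k>K$, then $\frac kd\ges n-\beta+\frac1d>n-\min(\frac nd,\al_Z)$ by (3). Since $\al_Z\les1$, Propositions 1 and 2 give (3.1.1) with $K_0=K_1=K_2=K$. So Lemma 3.1 applies, and (4) is an equality.
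\sk
Let $m\ges r$. The differential $N^{(m)}_k\to M^{(m)}_{k-md}$ vanishes for $k\les K$ by (5), and for $K<k\les K+md$ by the lemma. Hence $\mu^{(r)}_k=\mu^{(\infty)}_k$ for $k\les K$. Under (6), every differential $Q^{(m)}_k\to N^{(m)}_{k-md}$ vanishes too, its source being zero for $k>K$. This gives the assertion about $\nu_k$ and $\rho_k$, and Theorem 1 is proved.
\msn
{\bf 3.3. Proof of Theorem 2.} Take $(K_0,K_1,K_2)=(2d-2,3d-2,4d-2)$. Then (3.1.1) holds by (2) and Proposition 2, so (7) is an equality by Lemma 3.1. As in 3.2, the differential $N^{(m)}_k\to M^{(m)}_{k-md}$ vanishes for $m\ges r$ and $k\les K_0+md$, in particular for $k\les K_2$. The assertion about $\mu_k$ follows. If $K_1<k\les K_2$, then also $Q^{(m)}_{k+md}=0$, so $\nu^{(r)}_k=\nu^{(\infty)}_k$, and this is zero by the lemma. Finally, (6) with $K=K_2$ makes all the differentials leaving $Q^{(m)}$ vanish for $m\ges r$, which gives the last assertion.

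\heading{4. Strongly free divisors}
In this section we prove a local form of Theorem 3 by induction on the dimension.
\msn
{\bf 4.1. Koszul cohomology sheaves.} For a holomorphic function $h$ on a complex manifold $X$ of dimension $n$, set
$$\A^j:={\rm Ker}(\ddd h\wedge:\Om_X^j\to\Om_X^{j+1}),\qquad\Hc^j_h:=\A^j/\ddd h\wedge\Om_X^{j-1}.$$
A vector field $\xi$ with $\xi h=h$ acts on the complex $(\Hc^{\bullet}_h,\ddd)$ by $L_{\xi}$. Up to homotopy this action is {\it independent of $\xi$}. Indeed, if $\theta h=0$, then $\iota_{\theta}$ acts on $\Hc^{\bullet}_h$, and $L_{\theta}=\ddd\iota_{\theta}+\iota_{\theta}\ddd$.
\msn
{\bf 4.2. Lemma.} {\it Let $h\in\C[y_1,\dots,y_n]$ be reduced and weighted homogeneous of degree $1$, with weights $w_i>0$ of sum $|w|$. Assume that $D:=h^{-1}(0)$ is free and has multiplicity at most $d$ at $0$. Then each $\A^j$ is free near $0$, with a homogeneous basis of weights less than $|w|+1-\frac1d$.}
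\msn
{\it Proof.} Contraction with the Euler field splits off $\ddd h/h$ from the graded free module $\Om^1(\log D)$. So the latter has a homogeneous basis $\ddd h/h,\eta_1,\dots,\eta_{n-1}$, and its exterior powers are the $\Om^j(\log D)$, see \cite[(1.8)]{SaK}. Since $h^{-1}\A^j$ is the kernel of $\ddd h\wedge$ on $\Om^j(\log D)$, the forms
$$\om_J:=\ddd h\wedge\textstyle\bigwedge_{i\in J}\eta_i\qquad(J\subset\{1,\dots,n-1\})$$
are a basis of $\bigoplus_j\A^j$. The one of top degree generates $\A^n=\Om^n_X$, and so has weight $|w|$. Therefore $\wt\,\om_J+\wt\,\om_{J^c}=|w|+1$, and it suffices to show that $\wt\,\om_J>\frac1d$ for every $J$.
\sk
This is clear for $\om_{\emptyset}=\ddd h$. As $h$ contains a monomial of degree at most $d$, it involves a variable, say $y_1$, of weight at least $\frac1d$. If $J\ne\emptyset$ and $\wt\,\om_J\les\frac1d$, then $\ddd y_1$ cannot occur in $\om_J$, which is a holomorphic form of degree at least $2$. Contracting $\ddd h\wedge\om_J=0$ with $\dd_{y_1}$, we get $(\dd h/\dd y_1)\,\om_J=0$. This contradiction proves the lemma.
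\msn
{\bf 4.3. Proposition.} {\it In the notation of $4.1$, assume that the divisor $D$ of $h$ is reduced, free, locally positively weighted homogeneous, and of multiplicity at most $d$ everywhere. Then $L_{\xi}-a$ is a quasi-isomorphism of $(\Hc^{\bullet}_h,\ddd)$ for every $a\ges2-\frac1d$.}
\msn
{\it Proof.} The $\Hc^j_h$ are supported on ${\rm Sing}\,D$, so the case $n=1$ is trivial. We work near a point $0\in D$. A unit $u$ in front of a weighted homogeneous equation is absorbed by the change $y_i\mapsto u^{w_i}y_i$. By 4.1 we may thus assume that $h$ is as in Lemma 4.2, and that $\xi=\sum_iw_iy_i\dd_{y_i}$.
\sk
At a point $q\in D\setminus\{0\}$ near $0$, the divisor is a product $\C\times D'$, where $D'\subset(\C^{n-1},0)$ is again free and locally positively weighted homogeneous, see \cite[Lemma 2.2 and Proposition 2.4]{CNM}. Absorbing a unit again, we have $h=h'(z)$ in coordinates $(t,z)$ centered at $q$, with $h'$ weighted homogeneous. The pull-back $\Hc^{\bullet}_{h',0}\to\Hc^{\bullet}_{h,q}$ is a homotopy equivalence, because the usual homotopy $\int_0^t\iota_{\dd_t}$ anticommutes with $\ddd h\wedge$. By induction and 4.1, the cone of $L_{\xi}-a$ is acyclic at $q$.
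\sk
The cohomology of its stalk at $0$ is therefore its local hypercohomology at $0$. So it is enough that $L_{\xi}-a$ be bijective on all the $H^i_{\{0\}}(\Hc^j_h)$. In the exact sequence
$$0\longrightarrow\A^{j-1}\longrightarrow\Om_X^{j-1}\xrightarrow{\ \ddd h\wedge\ }\A^j\longrightarrow\Hc^j_h\longrightarrow0,
\leqno(4.3.1)$$
the middle map raises weights by $1$. We are thus reduced to the bijectivity of $L_{\xi}-b$, for $b\ges1-\frac1d$, on the local cohomology of the free sheaves $\A^j$ and $\Om^j_X$.
\sk
The group $H^i_{\{0\}}(\OO_X)$ is zero for $i\ne n$, and for $i=n$ it consists of the series in the monomials $y^{-\gamma}$ (all $\gamma_i\ges1$) which converge on $(\C^*)^n$. Let $\eta$ be a member of the homogeneous basis of $\A^j$ or $\Om_X^j$. Then $L_{\xi}-b$ multiplies $y^{-\gamma}\eta$ by
$$\wt\,\eta-\textstyle\sum_i\gamma_iw_i-b\ \les\ \wt\,\eta-|w|-b\ <\ 0,$$
where we use Lemma 4.2 for $\A^j$, and $\wt\,\eta\les|w|$ for $\Om^j_X$. These numbers are bounded away from $0$, so division by them preserves convergence. The proposition follows.
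\msn
{\bf 4.4. Proof of Theorem 3.} Proposition 4.3 applies to $f$ on $\C^n$, since away from $0$ the cone is locally the product of $Z$ with a line. Taking Taylor components of degree $k$, we see that $\bigl(H^{\bullet}(\Om^{\bullet},\df\wedge)_k,\ddd\bigr)$ is a direct summand of $\Hc^{\bullet}_{f,0}$, compatibly with $L_{\xi}$. On this summand $L_{\xi}-\frac kd$ is zero, while it is a quasi-isomorphism for $k\ges2d-1$. Hence the summand is acyclic for these $k$.
\sk
The differential $\ddd_r$ sends the class of a form of degree $k$ to that of a form of degree $k-(r-1)d$. The latter is negative if $k\les2d-2$ and $r\ges3$. Theorem 3 is proved.
\msn
{\bf 4.5. Remark.} For any strongly free $Z$, put $e_i:=-\deg\eta_i$ in the usual grading, so that $\sum_ie_i=d-n$. The basis $\om_J$ and (4.3.1) give
$$\sum_{j,k}(-1)^{n-j}\dim H^j(\Om^{\bullet},\df\wedge)_k\,v^k=(-1)^nv^d+v^n\,\frac{1-v^d}{1-v}\,\prod_{i=1}^{n-1}\frac{1-v^{e_i}}{1-v}.$$
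The right-hand side is unchanged if we replace $v$ by $v^{-1}$ and multiply by $v^{2d}$. For $n=4$ this is the symmetry of \cite[Theorem 4.5]{Sa3}. An equivalent formula for $n=3$ is in \cite{St}.

\end{document}
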